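# Tensor Time Series Imputation under Arbitrarily Endogenous Missingness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study imputation in a Tucker factor model for tensor time series when nothing is assumed about why entries are missing. The observation pattern may depend in any way on the loadings, the factors and the errors, including missing and future errors. We show that the cost of this dependence is governed by the shapes the pattern can take. Suppose the possible patterns form a family of VC dimension $V$, satisfy an overlap condition, and omit at most a fraction $\eta$ of any slice. With pervasive factors, a polynomial time estimator then has mean squared error of order at most $\sigma^2\{D+\eta V\log(e/\eta)\}/N$. Here $N$ is the number of entries and $D$ is the sum of the dimensions. The estimator does not need to know the family, and its rate is minimax for patterns made of gaps or blocks. Under Gaussian errors, standard intervals for the imputed values keep their average coverage when the family is small. Finally, for every family of patterns and any factor strengths, we determine the optimal high-confidence error up to constants.

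## 1 Introduction

Economic and financial data increasingly arrive as time series of matrices or higher order tensors, and they are rarely complete. Factor models are a standard basis for filling the holes. Bai and Ng (2021), Cahan et al. (2023) and Xiong and Pelger (2023) develop the theory for vector panels, and Cen and Lam (2024) extend it to tensors. The assumption of Cen and Lam on the observation pattern has two parts. The first, imposed for identification, makes the pattern independent of the factors and errors. The second requires any two positions on a fibre to be observed together sufficiently often.

The second part can be checked from the data. The first is often implausible: funds close after losses, agencies suspend reporting in a crisis, and policies are adopted after bad shocks.

Much of the literature on data missing not at random lets the pattern depend on the signal, while the errors stay centred given the pattern. See Athey et al. (2021), Bhattacharya and Chatterjee (2022), Agarwal et al. (2023), Choi and Yuan (2024), Yan and Wainwright (2024) and Zhang et al. (2025). As Tao (2026) notes, such conditional restrictions can fail under endogenous attrition. Another line of work puts structure on the mechanism (Sportisse et al., 2020; Li et al., 2024; Chen et al., 2026). Ma et al. (2024) allow an arbitrary mechanism on part of the sample, for means and regressions.

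In this paper we keep the overlap condition and drop independence altogether, with no model in its place. We ask how well one can then impute. For pervasive factors in general position, the answer depends on the VC dimension $V$ of the family of possible patterns. With a fixed missing fraction there are three thresholds:

- If $V=o(N)$, imputation is consistent under every mechanism.
- If $V=O(D)$, the complete data rate is attained under every mechanism.
- If the family has $e^{o(D)}$ members and the errors are i.i.d. Gaussian, standard intervals for the imputed values remain valid on average.

The first two thresholds are sharp for natural families. For example, a bounded number of arbitrarily timed gaps per series adds $O(1/T)$ to the mean squared error. This is the order of the bound that Cen and Lam (2024) obtain under independence. As a further contribution, we characterise the optimal error for every family of patterns through a duality between mechanisms and linear tests. We know of no earlier minimax theory for factor imputation with an unrestricted mechanism.

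Several ingredients have precedents. Russo and Zou (2020) bound selection bias by the information used in selecting, and the bias $\eta\sqrt{\log(1/\eta)}$ from arbitrary deletion is familiar from Steinhardt et al. (2018). Chatterjee (2020) studies recovery from arbitrary dense patterns. Our stability lemma uses anchor blocks, as in Agarwal et al. (2023). The initial estimator uses the exhaustive sampling of Arora et al. (1999), and local refinement goes back to Keshavan et al. (2010). The last theorem builds on the modulus of Donoho (1994) and the test estimators of Birgé (2006).

Section 2 fixes notation. Section 3 gives two examples and the procedure. Section 4 contains the assumptions and results, and the Appendix contains all proofs.

## 2 Notations

We stack $T$ tensors of size $d_1\times\cdots\times d_K$ into one tensor of order $K+1$, and set
$$d=\prod_{k\le K}d_k,\qquad d_{K+1}=T,\qquad N=dT,\qquad N_k=N/d_k,\qquad D=\sum_{k\le K+1}d_k .$$
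The mode-$k$ unfolding is $\mathrm{mat}_k(\cdot)\in\mathbb R^{d_k\times N_k}$. Its rows are called *slices*, so there are $D$ slices in all. The symbols $\times_k$ and $\circ$ denote the mode-$k$ and entrywise products. The norm $\|\mathcal X\|_{\rm sp}$ is the largest inner product of $\mathcal X$ with a rank one tensor of unit Frobenius norm.

The ranks $r_1,\dots,r_K$ are fixed and known, and $r=r_{K+1}=\prod_{k\le K}r_k$. The set $\mathbb T$ consists of the tensors whose mode-$k$ rank is at most $r_k$ for every $k$. Positive constants $c,C$ may change from line to line. They depend only on $K$, the ranks, and the numbers $B,\psi$ of Section 4.1.

## 3 Two Motivating Examples and the Imputation Procedure

### 3.1 Example: entry, exit and interruptions

In the Fama–French data analysed by Cen and Lam (2024), a portfolio return is missing when no stock falls into its category. Categories are formed once a year from market prices, so the pattern is a function of past returns. Attrition and staggered treatment are similar. Each series has a few gaps, whose dates are driven by the data.

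### 3.2 Example: nonresponse of whole fibres

In a country by indicator panel, a country may withhold all its indicators in a month because of their values. The pattern can then change every month, but it is constant along one mode.

### 3.3 The model

We work with
$$\mathcal Y_t=\mathcal C_t+\mathcal E_t,\qquad \mathcal C_t=\mathcal F_t\times_1\mathbf A_1\cdots\times_K\mathbf A_K,\qquad t\in[T].$$
We condition on the factors and loadings. The stacked tensors are $\mathcal Y,\mathcal C,\mathcal E$. The *mask* $\mathcal M$ equals one at observed entries and zero elsewhere. The data are $(\mathcal M,\mathcal M\circ\mathcal Y)$, and the target is the common component $\mathcal C$.

Let $\mathbf A_{K+1}$ have rows $\mathrm{vec}(\mathcal F_t)$. Then $\mathcal C=\mathcal I\times_1\mathbf A_1\cdots\times_{K+1}\mathbf A_{K+1}$, where $\mathrm{mat}_{K+1}(\mathcal I)=\mathbf I_r$. This gives factorisations
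$$\mathrm{mat}_k(\mathcal C)=\mathbf A_k\mathbf G_k',\qquad k\in[K+1],$$
where $\mathbf G_k$ does not involve $\mathbf A_k$.

### 3.4 Estimation of the loading matrices and the core series

Pairwise covariances are biased when the mask depends on the factors, so we do not use them. The procedure takes the bound $B$ below, an integer $m$ and a radius $\tau\le1$.

**Step 1.** For each $k\le K$, list all $m$-tuples $(h_1,\dots,h_m)$ of columns of $\mathrm{mat}_k(\mathcal Y)$. List also all $m$-tuples $(\mathbf w_1,\dots,\mathbf w_m)$ from a fixed $m^{-1/2}$-net of the ball of radius $B^K$ in $\mathbb R^{r_k}$. Each pair of tuples gives a candidate $\widetilde{\mathbf A}_k$, whose $i$-th row minimises
$$\sum_{l=1}^m \mathrm{mat}_k(\mathcal M)_{ih_l}\{\mathrm{mat}_k(\mathcal Y)_{ih_l}-\mathbf a'\mathbf w_l\}^2\quad\text{over }\|\mathbf a\|\le B .$$

**Step 2.** For each combination of candidates, fit every $\mathcal F_t$ by least squares on the entries observed at time $t$, subject to $\|\mathcal F_t\|_F\le B$. Let $\widetilde{\mathcal C}$ be the fitted tensor with the smallest residual sum of squares.

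**Step 3.** Write $\widetilde{\mathcal C}=\sqrt N\,\widetilde{\mathcal H}\times_1\widetilde{\mathbf U}_1\cdots\times_K\widetilde{\mathbf U}_K$, where $\widetilde{\mathbf U}_k$ has $r_k$ orthonormal columns. For $z=(\mathcal H,\mathbf W_1,\dots,\mathbf W_K)$ with $\widetilde{\mathbf U}_k'\mathbf W_k=\mathbf 0$, put
$$\Phi(z)=(\widetilde{\mathcal H}+\mathcal H)\times_1(\widetilde{\mathbf U}_1+\mathbf W_1)\cdots\times_K(\widetilde{\mathbf U}_K+\mathbf W_K),\qquad f(z)=\tfrac12\big\|\mathcal M\circ\{\mathcal Y/\sqrt N-\Phi(z)\}\big\|_F^2 .$$
Minimise $f$ over the Euclidean ball $\|z\|\le\tau$ by projected gradient descent, obtaining $\widehat z$. Impute with $\widehat{\mathcal C}=\sqrt N\,\Phi(\widehat z)$.

Steps 1 and 2 take polynomial time. Under the conditions of Theorem 1, $f$ is smooth and strongly convex on the ball, so Step 3 converges geometrically. We identify $\widehat z$ with its limit in that case. In all cases $\|\widehat{\mathcal C}\|_F^2\le CN$.

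## 4 Assumptions and Theoretical Results

### 4.1 Assumptions

Fix $B\ge1$ and $\psi\in(0,1/2]$, and set $\gamma=(2^{-K}\psi^2)^{r^2}/(4Kr)$.

**(O1) (Overlap)** *For $k\le K$, any two rows of $\mathrm{mat}_k(\mathcal M)$, possibly equal, are both one in at least $\psi N_k$ columns. At least $\psi d$ entries are observed at each time.*

**(L1) (Loadings and factors)** *For $k\in[K+1]$, the rows of $\mathbf A_k$ have norm at most $B$. For every unit vector $\mathbf u$, at most $\gamma d_k$ rows $\mathbf a$ of $\mathbf A_k$ satisfy $|\mathbf u'\mathbf a|<1/B$.*

**(E1) (Errors)** *For some $\sigma\in(0,B]$ and all tensors $\mathcal X$, $\mathbb E\exp\langle\mathcal X,\mathcal E\rangle\le\exp(\sigma^2\|\mathcal X\|_F^2/2)$.*

The first part of (O1) follows from the overlap condition of Cen and Lam (2024) by summing over fibres. The second part ensures that each core tensor can be fitted.

Assumption (L1) holds for some $B$, with probability tending to one, if the rows form bounded stationary ergodic sequences whose laws give no mass to hyperplanes. It excludes sparse loadings, whose factor could be hidden at a given date by deleting a few entries.

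Assumption (E1) allows heteroscedasticity and both serial and cross-sectional dependence. It covers the error model of Cen and Lam (2024) with sub-Gaussian innovations.

No assumption links $\mathcal M$ to $\mathcal C$ or $\mathcal E$. Given a family $\mathfrak M$ of masks, a *mechanism* is any joint law of $(\mathcal E,\mathcal M)$ with $\mathcal M\in\mathfrak M$, and it may depend on $\mathcal C$. The VC dimension of $\mathfrak M$ is the largest number of entries on which every missing/observed configuration occurs in $\mathfrak M$.

### 4.2 Consistency: imputed values

Let $\mathbb L_k$ be the space of tensors with mode-$k$ unfolding $\mathbf H\mathbf G_k'$ for some $\mathbf H$. Then $\mathbb L=\sum_{k\le K+1}\mathbb L_k$ is the tangent space of $\mathbb T$ at $\mathcal C$. Let $\mathbf P$ be the orthogonal projection onto $\mathbb L$, let $\mathbf M$ be the map $\mathcal X\mapsto\mathcal M\circ\mathcal X$, and let $\boldsymbol\Gamma$ be the pseudoinverse of $\mathbf{PMP}$.

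Our first result is deterministic.

**Theorem 1.** *There are constants $m,\tau,c_0$ such that the following holds under (O1) and (L1). Put $\mathcal Z=\mathcal M\circ\mathcal E$ and $\zeta=\|\mathcal Z\|_{\rm sp}/\sqrt N$. If $\|\mathcal E\|_F\le5B\sqrt N$ and $\zeta\le c_0$, then $\mathbf P\preccurlyeq\boldsymbol\Gamma\preccurlyeq C\mathbf P$ and*
$$\|\widehat{\mathcal C}-\mathcal C-\boldsymbol\Gamma\mathcal Z\|_F\le C\zeta\|\mathbf P\mathcal Z\|_F .$$
*In particular, $\|\widehat{\mathcal C}-\mathcal C\|_F\asymp\|\mathbf P\mathcal Z\|_F$.*

We use these values of $m$ and $\tau$ from now on.

**Theorem 2.** *Let (L1) and (E1) hold. Let $\mathfrak M$ have VC dimension at most $V$. Suppose each of its masks satisfies (O1) and omits at most a fraction $\eta\in(0,1]$ of every slice. Then*
$$\mathbb E\max_{\mathcal M\in\mathfrak M}\frac1N\|\widehat{\mathcal C}-\mathcal C\|_F^2\le C\sigma^2\,\frac{D+\eta V\log(e/\eta)}{N}.$$

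The maximum is inside the expectation, so the bound holds under every mechanism. The procedure uses none of $\mathfrak M$, $V$, $\eta$ or $\sigma$. If the mask depends on the factors and loadings but not on the errors, we may condition on it and take $V=0$.

### 4.3 Optimality

Let $\mathcal R(\mathfrak M)$ be the minimax value of $N^{-1}\mathbb E\|\widehat{\mathcal C}-\mathcal C\|_F^2$. The worst case is taken over all $\mathcal C$ satisfying (L1) with $2B$ in place of $B$, all error laws satisfying (E1), and all mechanisms. We assume that some $\mathcal C_0$ satisfies (L1) with $B$ itself.

**(B1) (Blocks)** *The entries are partitioned into blocks with sizes in $[\ell,2\ell]$. No block contains more than a fraction $\eta/(16\log N)$ of any slice.*

Let $\mathfrak M_{\ell,\eta}$ consist of the masks that satisfy (O1), omit a union of blocks, and omit at most a fraction $\eta$ of every slice.

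**Theorem 3.** *Under (B1), for $N\ge2K+2$,*
$$\mathcal R(\mathfrak M_{\ell,\eta})\asymp\sigma^2\Big\{\frac DN+\frac{\eta^2\log(e/\eta)}{\ell}\Big\}.$$
*If the errors are known to be i.i.d. $\mathcal N(0,\sigma^2)$, the lower bound still holds without the factor $\log(e/\eta)$.*

**Corollary 1.** *Among masks satisfying (O1) and omitting at most a fraction $\eta$ of every slice, the minimax risk is of order $\sigma^2\{D/N+\kappa\}$, with $\kappa$ as follows.*

| Possible patterns | $\kappa$ |
|---|---|
| at most $sd$ gaps in total, $1\le s\le\eta T$ | $\eta\log(e/\eta)\,s/T$ |
| whole mode-$k$ fibres missing | $\eta^2\log(e/\eta)/d_k$ |
| unrestricted | $\eta^2\log(e/\eta)$ |

*A gap is a run of consecutive missing dates in one series. The lower bound in the first row assumes $\eta d\ge16\log N$ and $sd\ge64d_k\log N$ for all $k\le K$. The other lower bounds assume (B1) for fibres and for single entries, respectively.*

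For fixed $\eta,\sigma$ and $D/N\to0$, the first row shows that consistent imputation under every mechanism is possible exactly when $s/T\to0$. In other words, the typical gap must be long. The second row shows a benefit of tensor structure: informative nonresponse of whole fibres does no harm in the limit as the fibres lengthen.

### 4.4 Inference on the imputed values

Cen and Lam (2024, Remark 2) do not give a distribution theory for the common component. Ma and Xia (2024) give one for tensor completion under random sampling. We show that intervals of the usual form can survive endogeneity.

Let $\widehat{\mathbf J}$ be the Jacobian of $\Phi$ at $\widehat z$. For an entry $\omega$, let $\widehat v_\omega$ be the corresponding diagonal element of $\widehat{\mathbf J}(\widehat{\mathbf J}'\mathbf M\widehat{\mathbf J})^{-1}\widehat{\mathbf J}'$. Let $\widehat\sigma^2$ be the mean squared residual on the observed entries. With $z_{\alpha/2}$ the upper $\alpha/2$ normal quantile, set
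$$I_\omega=\big[\widehat{\mathcal C}_\omega\pm z_{\alpha/2}\,\widehat\sigma\,\widehat v_\omega^{1/2}\big].$$

**Theorem 4.** *Let $N\to\infty$ with $D=o(N)$. Let the errors be i.i.d. $\mathcal N(0,\sigma^2)$ with $0<\sigma\le B$. Assume (L1), and assume that it also holds eventually for every fixed smaller $\gamma$, with a constant depending on that $\gamma$. If all masks in $\mathfrak M$ satisfy (O1) and $\log|\mathfrak M|=o(D)$, then*
$$\max_{\mathcal M\in\mathfrak M}\frac1N\Big|\sum_{\omega:\,\mathcal M_\omega=0}\big(\mathbb 1\{\mathcal C_\omega\in I_\omega\}-(1-\alpha)\big)\Big|\xrightarrow{p}0 .$$

For instance, each of $d_1$ countries may enter and leave the panel at dates chosen from the data, provided $d_1\log T=o(T)$. The coverage statement is an average over missing entries.

### 4.5 Arbitrary families of patterns

The VC bound need not be sharp for every family. We now drop (O1) and (L1). Let $\mathfrak M$ be any nonempty family of masks, and let $\mathcal N$ be a standard Gaussian tensor. Define
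$$\rho(\Delta)=\max_{(a_{\mathcal M})}\ \mathbb E\min_{\mathcal M\in\mathfrak M}\langle a_{\mathcal M},\Delta+\sigma\mathcal N\rangle ,$$
where each tensor $a_{\mathcal M}$ is supported on the entries observed under $\mathcal M$ and has $\|a_{\mathcal M}\|_F\le1$. This is a concave maximisation problem. For a single mask it gives $\|\mathcal M\circ\Delta\|_F$.

Let $\Theta\subset\mathbb T$ be any set that lies in the Frobenius ball of radius $B\sqrt N$ and is closed under multiplication by scalars in $[0,1]$. Factors may be arbitrarily weak. Put
$$\mu(x)=\sup\{\|\mathcal C_1-\mathcal C_2\|_F:\ \mathcal C_1,\mathcal C_2\in\Theta,\ \rho(\mathcal C_1-\mathcal C_2)\le\sigma\sqrt x\}.$$

**Theorem 5.** *Let $x\ge D\log(2+\sqrt N/\sigma)$.*

1. *There is an estimator whose Frobenius error is at most $C\mu(x)+\sigma$ with probability at least $1-e^{-x}$, for every $\mathcal C\in\Theta$, every error law satisfying (E1) and every mechanism.*
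2. *For every estimator there are such a $\mathcal C$, error law and mechanism under which its error is at least $\mu(x)/10$ with probability at least $e^{-x}/8$.*

**Remark 1.** Theorems 1–4 need bounded, pervasive factors, and our errors are sub-Gaussian throughout. These conditions are stronger than those of Cen and Lam (2024). The constants in Step 1 are large, so the polynomial running time is a theoretical guarantee. The estimator in Theorem 5 is not claimed to be efficiently computable.

## Appendix: Proofs

When $k$ is fixed, $\mathbf g_h$ denotes row $h$ of $\mathbf G_k$, and entries are indexed as in the mode-$k$ unfolding.

**Lemma 1.** *Under (L1), the following hold for each $k\in[K+1]$.*

1. *We have $\|\mathbf g_h\|\le B^K$. For each unit $\mathbf u$, $|\mathbf u'\mathbf g_h|\ge(B\sqrt r)^{-K}$ for all but $K\gamma N_k$ indices $h$. Hence $\sum_{h\in H}\mathbf g_h\mathbf g_h'\succcurlyeq cN_k\mathbf I$ whenever $|H|\ge\psi N_k$, and the first $r_k$ singular values of $\mathrm{mat}_k(\mathcal C)$ are of order $\sqrt N$.*
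2. *For any tensor $\mathcal Z$ and any $\mathcal X\in\mathbb T$, $|\langle\mathcal Z,\mathcal X\rangle|\le r\|\mathcal Z\|_{\rm sp}\|\mathcal X\|_F$. Also $\|\mathbf P\mathcal Z\|_F\le C\|\mathcal Z\|_{\rm sp}$.*
3. *If a set $S$ contains at most a fraction $\eta$ of every slice, then $\|\mathbb 1_S\circ\mathcal X\|_F^2\le C\eta\|\mathcal X\|_F^2$ for $\mathcal X\in\mathbb L$.*

***Proof of Lemma 1.*** The bound on $\|\mathbf g_h\|$ is immediate. The number $\mathbf u'\mathbf g_h$ is obtained by contracting $\mathcal I\times_k\mathbf u'$, which has norm at least one, with one row of each of the other $K$ matrices. Contracting a tensor $\mathcal U$ with a vector $\mathbf a$ leaves norm at least $|\mathbf u_1'\mathbf a|\,\|\mathcal U\|_F/\sqrt r$, where $\mathbf u_1$ is the leading left singular vector of the relevant unfolding. Apply (L1) at each of the $K$ contractions. The remaining claims in part 1 follow because $K\gamma\le\psi/8$.

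Every $\mathcal X\in\mathbb T$ is a sum of at most $r^2$ orthogonal rank one tensors, which gives the first claim in part 2.

Every $\mathcal X\in\mathbb L$ can be written as $\sum_k\mathcal X_k$ with $\mathrm{mat}_k(\mathcal X_k)=\mathbf H_k\mathbf G_k'$ and with $\mathbf A_k'\mathbf H_k=\mathbf 0$ for $k\le K$. Indeed, the part of $\mathbf H_k$ in the span of $\mathbf A_k$ can be absorbed into $\mathbb L_{K+1}$. The $\mathcal X_k$ are orthogonal and lie in $\mathbb T$, which gives the second claim. The decomposition also shows that
$$\dim\mathbb L=rT+\sum_{k\le K}r_k(d_k-r_k)\le rD .$$
Finally, $\|\mathbb 1_S\circ\mathcal X_k\|_F^2\le B^{2K}\eta N_k\|\mathbf H_k\|_F^2\le C\eta\|\mathcal X_k\|_F^2$, which proves part 3. $\square$

The next lemma holds for every mask with overlap, however it was chosen.

**Lemma 2.** *Under (O1) and (L1), every $\mathcal X\in\mathbb T$ satisfies*
$$\sum_\omega\min\{(\mathcal X_\omega-\mathcal C_\omega)^2,1\}\le C\|\mathcal M\circ(\mathcal X-\mathcal C)\|_F^2 .$$
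*Moreover, $\|\mathcal X\|_F^2\le C\|\mathcal M\circ\mathcal X\|_F^2$ for all $\mathcal X\in\mathbb L$.*

***Proof of Lemma 2.*** Let $e_\omega$ be the summand on the left. For a set $\Omega$ of entries, write $e(\Omega)=\sum_{\omega\in\Omega}e_\omega$. Let $\Omega_0$ be the observed set.

Fix $k\le K$, an entry $(i,h)$, and any $R\subset[d_k]$ with $|R|\ge2^{-K}\psi d_k$. Let $Q$ be the set of pairs $(j,h')$ such that $j\in R$ and both $(j,h')$ and $(i,h')$ are observed. By (O1), $Q$ has density at least $p=2^{-K}\psi^2$ in $[d_k]\times[N_k]$.

Draw a tuple $I$ of $r_k$ rows and a tuple $L$ of $r_k$ columns, all independently and uniformly. Two applications of Jensen's inequality give
$$\mathbb P(I\times L\subset Q)\ge p^{r_k^2}\ge p^{r^2}.$$
Expose the rows of $\mathbf A_k$ indexed by $I$ one at a time, and likewise the rows of $\mathbf G_k$ indexed by $L$. By (L1) and Lemma 1, each lies at distance at least $c$ from the span of its predecessors, except with total probability $r(K+1)\gamma\le p^{r^2}/2$. Hence the event $\mathcal A$ that $I\times L\subset Q$ and $|\det\mathcal C_{IL}|\ge c$ has probability at least $c$.

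A matrix $\mathbf X$ of rank at most $r_k$ with $\mathbf X_{IL}$ invertible satisfies $X_{ih}=\mathbf X_{iL}\mathbf X_{IL}^{-1}\mathbf X_{Ih}$. On $\mathcal A$, this expression is Lipschitz in a neighbourhood of fixed size around the entries of $\mathcal C$. Therefore, on $\mathcal A$,
$$e_{ih}\le C\{e(I\times L)+e(\{i\}\times L)+e(I\times\{h\})\}.$$
Outside that neighbourhood the inequality is trivial, because $e_{ih}\le1$. Multiply by $\mathbb 1_{\mathcal A}$ and take expectations:
$$e_{ih}\le C\Big\{\frac{e(\Omega_0)}N+\frac1{N_k}\sum_{h'}\mathcal M_{ih'}e_{ih'}+\frac1{d_k}\sum_{j\in R}e_{jh}\Big\}.\tag{A.1}$$

For $k=1,\dots,K$, let $\Omega_k$ be the union of the mode-$k$ fibres in which $\Omega_{k-1}$ has density at least $2^{-k}\psi$. Sum (A.1) over $\Omega_k$, taking $R$ to be the part of each fibre in $\Omega_{k-1}$. This gives
$$e(\Omega_k)\le C\{e(\Omega_0)+e(\Omega_{k-1})\}.$$
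By induction, $\Omega_k$ has density at least $2^{-k}\psi$ at every date, and membership in it does not depend on the first $k$ indices. So $\Omega_K$ contains every entry, and the first claim follows.

For the second, apply the first along a curve $\mathcal C+\epsilon\mathcal X+O(\epsilon^2)$ in $\mathbb T$ and let $\epsilon\to0$. $\square$

**Lemma 3.** *Assume (O1), (L1), $\|\mathcal E\|_F\le5B\sqrt N$ and $\zeta\le1$. For $m\ge C$,*
$$\|\widetilde{\mathcal C}-\mathcal C\|_F^2\le CN(m^{-1}+\zeta).$$***Proof of Lemma 3.*** Fix $k\le K$. Draw $h_1,\dots,h_m$ independently and uniformly, and let $\mathbf w_l$ be the net point nearest to $\mathbf g_{h_l}$. Probabilities in this proof refer only to these draws.

By (O1), Lemma 1 and Chebyshev's inequality, $m^{-1}\sum_l\mathcal M_{ih_l}\mathbf w_l\mathbf w_l'\succcurlyeq c\mathbf I$ except with probability $C/m$. On the exceptional event, row $i$ has error at most $2B$. Otherwise, since the true row $\mathbf a_i$ is feasible,
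$$\|\widetilde{\mathbf a}_i-\mathbf a_i\|\le C\Big\|\frac1m\sum_l\mathcal M_{ih_l}(\mathcal Y_{ih_l}-\mathbf a_i'\mathbf w_l)\mathbf w_l\Big\|\le C\Big\|\frac1m\sum_l\mathcal Z_{ih_l}\mathbf g_{h_l}\Big\|+\frac C{\sqrt m}\Big(1+\frac1m\sum_l|\mathcal Z_{ih_l}|\Big).$$
Square, take expectations and average over $i$. Since $\|\mathrm{mat}_k(\mathcal Z)\mathbf G_k\|_F^2\le CN_k\|\mathbf P\mathcal Z\|_F^2$, we get
$$\mathbb E\,\frac{\|\widetilde{\mathbf A}_k-\mathbf A_k\|_F^2}{d_k}\le C\Big(\frac1m+\frac{\|\mathcal Z\|_F^2}{mN}+\frac{\|\mathbf P\mathcal Z\|_F^2}N\Big)\le C(m^{-1}+\zeta^2).$$
Some candidate in Step 1 therefore meets this bound.

Combine these candidates with the true factors to form $\mathcal C^\circ$. It is feasible in Step 2, and $\|\mathcal C^\circ-\mathcal C\|_F^2\le CN(m^{-1}+\zeta^2)$. Comparing residual sums of squares and using Lemma 1,
$$\|\mathcal M\circ(\widetilde{\mathcal C}-\mathcal C)\|_F^2\le\|\mathcal C^\circ-\mathcal C\|_F^2+2\langle\mathcal Z,\widetilde{\mathcal C}-\mathcal C^\circ\rangle\le CN(m^{-1}+\zeta).$$
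The entries of $\widetilde{\mathcal C}$ and $\mathcal C$ are bounded, so Lemma 2 finishes the proof. $\square$

***Proof of Theorem 1.*** Lemma 2 gives $c\mathbf P\preccurlyeq\mathbf{PMP}\preccurlyeq\mathbf P$, and hence the bounds on $\boldsymbol\Gamma$. By Lemma 3, for any small constant $\epsilon$ we can choose $m$ and $c_0$ so that $\|\widetilde{\mathcal C}-\mathcal C\|_F\le\epsilon\sqrt N$.

We first locate the truth in the parametrisation $\Phi$. Let $\mathbf U_k$ be an orthonormal basis for the columns of $\mathbf A_k$. By Lemma 1, $\|(\mathbf I-\widetilde{\mathbf U}_k\widetilde{\mathbf U}_k')\mathbf U_k\|_F\le C\epsilon$. Define $z^*$ by
$$\mathbf W_k^*=\mathbf U_k(\widetilde{\mathbf U}_k'\mathbf U_k)^{-1}-\widetilde{\mathbf U}_k,\qquad \mathcal H^*=N^{-1/2}\mathcal C\times_1\widetilde{\mathbf U}_1'\cdots\times_K\widetilde{\mathbf U}_K'-\widetilde{\mathcal H}.$$
Then $\Phi(z^*)=\mathcal C/\sqrt N$ and $\|z^*\|\le C\epsilon$.

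The Jacobian $\mathbf J(z)$ of $\Phi$ is bounded and Lipschitz on the unit ball. At zero it is a sum of $K+1$ terms with orthogonal ranges. By Weyl's inequality, the unfoldings of $\widetilde{\mathcal H}$ along the first $K$ modes have smallest singular value at least $c$. So $\|\mathbf J(0)v\|_F\ge c\|v\|$, and the same holds for $\mathbf J=\mathbf J(z^*)$ when $\epsilon$ is small. The range of $\mathbf J$ lies in $\mathbb L$, and equals $\mathbb L$ by a dimension count. Thus
$$\mathbf J'\mathbf M\mathbf J\succcurlyeq c\mathbf I,\qquad\boldsymbol\Gamma=\mathbf J(\mathbf J'\mathbf M\mathbf J)^{-1}\mathbf J'.$$

Next,
$$\nabla^2f(z)[v,v]=\|\mathcal M\circ\mathbf J(z)v\|_F^2+\big\langle\mathcal M\circ\{\Phi(z)-\Phi(z^*)\}-\mathcal Z/\sqrt N,\ \nabla^2\Phi(z)[v,v]\big\rangle .$$
The tensor $\nabla^2\Phi(z)[v,v]$ is a sum of at most $(K+1)^2$ members of $\mathbb T$, each of norm at most $C\|v\|^2$. By Lemma 1,
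$$\|\nabla^2f(z)-\mathbf J'\mathbf M\mathbf J\|\le C(\|z-z^*\|+\zeta).\tag{A.2}$$
Choose $\tau$ small, and then $\epsilon$ and $c_0$ small. Then $\|z^*\|\le\tau/2$ and $c\mathbf I\preccurlyeq\nabla^2f\preccurlyeq C\mathbf I$ on the ball.

Since $\nabla f(z^*)=-\mathbf J'\mathcal Z/\sqrt N$, strong convexity yields
$$\|\widehat z-z^*\|\le C\|\mathbf P\mathcal Z\|_F/\sqrt N\le C\zeta .$$
So $\widehat z$ is interior. Expanding $\nabla f(\widehat z)=0$ with (A.2) gives
$$\widehat z-z^*=(\mathbf J'\mathbf M\mathbf J)^{-1}\mathbf J'\mathcal Z/\sqrt N+O\big(\zeta\|\mathbf P\mathcal Z\|_F/\sqrt N\big).$$
A Taylor expansion of $\Phi$ proves the stated bound. The last claim follows after decreasing $c_0$. $\square$

**Lemma 4.** *Under the assumptions of Theorem 2, for $x\ge1$, with probability at least $1-3e^{-x}$, all masks in $\mathfrak M$ satisfy*
$$\|\mathbf P\mathcal Z\|_F^2\le C\sigma^2\{D+\eta V\log(e/\eta)+x\},\qquad\|\mathcal Z\|_{\rm sp}^2\le C\sigma^2(D+V+x),$$
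*and $\|\mathcal E\|_F^2\le8\sigma^2(N\log5+x)$.*

***Proof of Lemma 4.*** Fix $\mathcal X$ with unit norm. Let $\nu\le1$ be an upper bound on $\|\mathbb 1_S\circ\mathcal X\|_F$ over the missing sets $S$ of the family.

By (E1), the process $S\mapsto\langle\mathbb 1_S\circ\mathcal X,\mathcal E\rangle$ has sub-Gaussian increments in the $L^2$ metric of the probability measure $(\mathcal X_\omega^2)_\omega$. In any such metric, a class of VC dimension $V$ has $\epsilon$-covering number at most $(2/\epsilon)^{CV}$ (Vershynin, 2018, Theorem 8.3.18). Dudley's entropy integral bound in tail form (ibid., Theorem 8.1.6) gives, with probability at least $1-e^{-y}$ for $y\ge1$,
$$\max_S|\langle\mathbb 1_S\circ\mathcal X,\mathcal E\rangle|\le C\sigma\nu\big\{\sqrt{V\log(e/\nu)}+\sqrt y\big\}.$$

Write $\mathcal Z=\mathcal E-\mathbb 1_S\circ\mathcal E$, and bound $\langle\mathcal X,\mathcal E\rangle$ directly by (E1). For the first claim, let $\mathcal X$ range over a $1/2$-net of the unit sphere of $\mathbb L$, with $\nu=\min(1,C\sqrt\eta)$ by Lemma 1. For the second, let $\mathcal X$ range over outer products of points from $1/(2K+2)$-nets of the $K+1$ unit spheres, with $\nu=1$. Both collections have at most $e^{CD}$ members and determine the relevant norm within a factor two. Take $y=x+CD$ and apply a union bound.

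The last claim follows from a $1/2$-net of the unit sphere of $\mathbb R^N$. $\square$

***Proof of Theorem 2.*** Replace $V$ by the exact VC dimension. A shattered set is contained in some missing set, so $V\le\eta N$. Put $R=\sigma^2\{D+\eta V\log(e/\eta)\}$, and let $c_1$ be a small constant.

If $R\ge c_1N$, the result follows from $\|\widehat{\mathcal C}-\mathcal C\|_F^2\le CN$. Otherwise,
$$\sigma^2V\le\sigma\sqrt{\sigma^2\eta VN}\le B\sqrt{c_1}\,N .$$
Apply Lemma 4 with $x=c_1N/\sigma^2\ge1$. The conditions of Theorem 1 then hold for all masks, outside an event of probability at most $3e^{-x}\le C\sigma^2/N$. That event contributes at most $C\sigma^2$ to the expected squared error. On its complement, the squared error is at most $C\max_{\mathcal M}\|\mathbf P\mathcal Z\|_F^2$. Integrating the tail bound in Lemma 4 shows that this has expectation at most $CR$. $\square$

***Proof of Theorem 3.*** A shattered set has at most one point in each block and is contained in one missing set. Hence $V\le\eta N/\ell$, and Theorem 2 gives the upper bound.

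*The term $D/N$.* Take complete Gaussian data and fix $k\in[K+1]$. Starting from $\mathcal C_0$, add $\pm c\sigma N_k^{-1/2}$ to the first coordinate of each row of $\mathbf A_k$, with independent uniform signs. For small $c$, (L1) holds with $2B$. By Lemma 1, the $d_k$ slices are independent two-point Gaussian problems whose means are at distance of order $\sigma$. The Bayes risk is thus at least $c\sigma^2d_k/N$. Take the largest $d_k$.

*The selection term.* Let $p=\eta/16$, $\Delta=\delta\mathcal C_0$ and $\mathcal C_1=\mathcal C_0+\Delta$, where $\delta\le1$. Write $\Delta_b$ for the restriction of $\Delta$ to block $b$. Then
$$\|\Delta_b\|_F^2\le C\delta^2\ell,\qquad\|\Delta\|_F^2\ge c\delta^2N .$$
We couple the complete data under $\mathcal C_0$ and $\mathcal C_1$ so that they differ only on a random set of blocks. Blocks will enter this set independently, each with probability at most $p$.

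For i.i.d. Gaussian errors, use a maximal coupling on each block. The total variation distance is at most $\|\Delta_b\|_F/(2\sigma)$. This is at most $p$ if $\delta^2=c\sigma^2p^2/\ell$.

For errors satisfying (E1), let $\mathcal E^0$ be i.i.d. $\mathcal N(0,\sigma^2/2)$, and let the $\xi_b$ be independent Bernoulli$(p)$ variables. Under $\mathcal C_1$, use
$$\mathcal E^1=\mathcal E^0+\sum_b(\xi_b/p-1)\Delta_b .$$
The two data arrays agree wherever $\xi_b=0$. The Kearns–Saul inequality (Berend and Kontorovich, 2013) states that
$$\mathbb Ee^{u(\xi_b-p)}\le\exp\Big\{\frac{(1-2p)u^2}{4\log((1-p)/p)}\Big\}.$$
For our $p$, the right side is at most $\exp\{u^2/(2\log(1/p))\}$. So $\mathcal E^1$ satisfies (E1) if $\delta^2=c\sigma^2p^2\log(1/p)/\ell$.

In either construction, delete the selected blocks if they cover at most a fraction $\eta/4$ of every slice. Otherwise delete nothing. The resulting mask belongs to $\mathfrak M_{\ell,\eta}$, since $\psi\le1/2$.

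By (B1) and Chernoff's bound, a given slice exceeds the limit with probability at most
$$\exp\big[\{(e-1)p-\eta/4\}\,16\log N/\eta\big]\le N^{-2}.$$
There are at most $(K+1)N$ slices. With probability at least $1/2$, the observed data are therefore identical under the two hypotheses. Any estimator then has expected squared error at least $\|\Delta\|_F^2/8$ under one of them. $\square$

***Proof of Corollary 1.*** The last two rows are Theorem 3 with $\ell=d_k$ and $\ell=1$.

For the first row, lay the series end to end. A missing set is then a union of at most $sd$ intervals, so $V\le2sd$ and Theorem 2 gives the upper bound. For the lower bound, cut every series into intervals with lengths in $[\ell,2\ell]$, where $\ell=\lceil\eta T/s\rceil\le2\eta T/s$. The stated conditions imply (B1). Every mask in $\mathfrak M_{\ell,\eta}$ has at most $\eta N/\ell\le sd$ gaps, so Theorem 3 applies. $\square$

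***Proof of Theorem 4.*** All stochastic orders below are uniform over $\mathfrak M$. Since $V\le\log_2|\mathfrak M|=o(D)$, Lemma 4 gives $\zeta=o_P(1)$ and $\|\mathbf P\mathcal Z\|_F^2=O_P(\sigma^2D)$. By Theorem 1,
$$\|\widehat{\mathcal C}-\mathcal C-\boldsymbol\Gamma\mathcal Z\|_F^2=o_P(\sigma^2D).\tag{A.3}$$

Put $v_\omega=\Gamma_{\omega\omega}$, and choose $k$ with the largest $d_k$. For $\omega=(i,h)$, the inclusion $\mathbb L_k\subset\mathbb L$ gives
$$v_\omega\ge P_{\omega\omega}\ge\mathbf g_h'(\mathbf G_k'\mathbf G_k)^{-1}\mathbf g_h\ge c\|\mathbf g_h\|^2D/N .$$
Fix $\epsilon>0$ and apply Lemma 1 with a smaller $\gamma$. There is a nonrandom set $\Omega_\epsilon$ of at least $(1-\epsilon)N$ entries on which $v_\omega\ge c_\epsilon D/N$ for every mask.

For a fixed mask, $\boldsymbol\Gamma\mathbf M\boldsymbol\Gamma=\boldsymbol\Gamma$. So $\xi_\omega=(\boldsymbol\Gamma\mathcal Z)_\omega/(\sigma v_\omega^{1/2})$ is standard normal. For a bounded Lipschitz function $\phi$, the quantity
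$$\frac1N\sum_{\omega\in\Omega_\epsilon:\,\mathcal M_\omega=0}\phi(\xi_\omega)$$
is a Lipschitz function of $\mathcal E/\sigma$ with constant $O(D^{-1/2})$. By Gaussian concentration, it deviates from its mean by more than $u$ with probability at most $2\exp(-c_{\epsilon,\phi}Du^2)$. A union bound makes the deviation $o_P(1)$ over $\mathfrak M$.

It remains to replace $\xi_\omega$ by the studentised error. Since $\|\widehat{\mathbf J}-\mathbf J\|\le C\zeta$, the estimate of $\boldsymbol\Gamma$ has an error of spectral norm $o_P(1)$ and rank at most $2rD$. Hence $\sum_\omega|\widehat v_\omega-v_\omega|=o_P(D)$. Chi-squared concentration, a union bound and $\|\widehat{\mathcal C}-\mathcal C\|_F^2=o_P(\sigma^2N)$ give $\widehat\sigma/\sigma=1+o_P(1)$.

Together with (A.3) and Markov's inequality, these show that the studentised error is within any fixed distance of $\xi_\omega$ at all but $o_P(N)$ entries of $\Omega_\epsilon$. Approximate the indicator of $[-z_{\alpha/2},z_{\alpha/2}]$ from above and below by Lipschitz functions, and let $\epsilon\to0$. $\square$

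***Proof of Theorem 5.*** *Part 1.* Discretising the core and the orthonormal factor matrices gives a $\sigma$-net of $\Theta$, contained in $\Theta$, with at most $e^{Cx}$ points. Let $\lambda$ be a small constant. Call two net points *far* if their difference $\Delta=\mathcal C_1-\mathcal C_2$ has norm greater than $\mu(x)/\lambda$.

For a far pair, $\rho(\lambda\Delta)>\sigma\sqrt x$. Let $(a_{\mathcal M})$ attain $\rho(\lambda\Delta)$, and put $b_{\mathcal M}=\langle a_{\mathcal M},\Delta/2\rangle$. Then
$$\mathbb E\min_{\mathcal M}\Big\{b_{\mathcal M}+\frac\sigma{2\lambda}\langle a_{\mathcal M},\mathcal N\rangle\Big\}>u_0:=\frac{\sigma\sqrt x}{2\lambda}.$$
In particular, every $b_{\mathcal M}$ exceeds $u_0$. Also, whenever $\{a_{\mathcal M}:b_{\mathcal M}\le u\}$ is nonempty, its Gaussian width $w_u$ satisfies $\sigma w_u\le2\lambda u$.

We use Talagrand's comparison theorem in tail form (Vershynin, 2018, Section 8.6). For a subset of the unit ball with Gaussian width $w$, and for $y\ge1$, (E1) implies $\sup_a|\langle a,\mathcal E\rangle|\le C_1\sigma(w+y)$ with probability at least $1-2e^{-y^2}$.

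Apply this with $u=2^ju_0$ for $j\ge1$, and $y=u/(8C_1\sigma)$. For small $\lambda$, it gives $|\langle a_{\mathcal M},\mathcal E\rangle|\le u/4$ whenever $b_{\mathcal M}\le u$. Summing the failure probabilities over $j$,
$$b_{\mathcal M}-|\langle a_{\mathcal M},\mathcal E\rangle|>\sigma\quad\text{for all }\mathcal M\in\mathfrak M,\tag{A.4}$$
except with probability $e^{-C_2x}$. The constant $C_2$ can be made arbitrarily large by decreasing $\lambda$.

Declare $\mathcal C_1$ the winner of the pair if $\langle a_{\mathcal M},\mathcal Y-(\mathcal C_1+\mathcal C_2)/2\rangle>0$, and $\mathcal C_2$ otherwise. This uses only observed entries. Under (A.4), a member of the pair that lies within $\sigma$ of the truth wins.

Output any net point that beats all points far from it, or an arbitrary net point if there is none. By a union bound, with probability at least $1-e^{-x}$ the net point nearest the truth qualifies, and no point far from it does. The error is then at most $\mu(x)/\lambda+\sigma$.

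*Part 2.* Jensen's inequality gives $\rho(\Delta/4)\le\rho(\Delta)/4$. Hence there are $\mathcal C_1,\mathcal C_2\in\Theta$ whose difference satisfies
$$\|\Delta\|_F\ge\mu(x)/5,\qquad\rho(\Delta)\le\sigma\sqrt x/4 .$$

The expected minimum in the definition of $\rho$ is a minimum over randomised rules that choose $\mathcal M$ from $\mathcal N$. The objective is bilinear in $(a_{\mathcal M})$ and the vector $\big(\mathbb E[\mathbb 1\{\mathcal M\text{ chosen}\}(\Delta+\sigma\mathcal N)]\big)_{\mathcal M}$. Both range over compact convex sets of finite dimension. By the minimax theorem, some rule satisfies
$$\mathbb E\|\mathcal Q\|_F=\rho(\Delta),\qquad\mathcal Q:=\mathcal M\circ\{\Delta+\sigma\,\mathbb E(\mathcal N\mid\mathcal M)\}.$$
So $\mathcal A=\{\|\mathcal Q\|_F\le\sigma\sqrt x/2\}$ has probability at least $1/2$.

Use this random mask under both hypotheses. Under $\mathcal C_1$, take the errors $\sigma\,\mathbb E(\mathcal N\mid\mathcal M)$, which satisfy (E1) by Jensen's inequality. The observed array is $\mathcal M\circ\mathcal C_2+\mathcal Q$.

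Under $\mathcal C_2$, take the errors $\chi\mathcal Q\mathbb 1_{\mathcal A}$. Here $\chi$ is independent, equals $\pm1$ with probability $e^{-x}/2$ each, and is zero otherwise. With $y=\sigma\sqrt x\|\mathcal X\|_F/2$, the moment generating function at $\mathcal X$ is at most
$$1+e^{-x}(\cosh y-1)\le e^{2y^2/x}=e^{\sigma^2\|\mathcal X\|_F^2/2}.$$
The inequality follows from $\cosh y-1\le y^2e^y/2$ when $y\le x/2$, and from bounding the left side by $e^y$ otherwise. So (E1) holds here too.

On $\mathcal A\cap\{\chi=1\}$, the data coincide under the two hypotheses. The estimate computed from these data is at distance at least $\|\Delta\|_F/2$ from $\mathcal C_1$ or from $\mathcal C_2$. One of these two alternatives occurs together with $\mathcal A$ with probability at least $1/4$. Under the corresponding hypothesis, the error is at least $\mu(x)/10$ with probability at least $e^{-x}/8$. $\square$
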